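\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ps}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\title[Klt degenerations of $\ps^3$ with isolated singularities]{Klt degenerations of $\ps^3$ and of del Pezzo threefolds with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $\Q$-factorial klt degeneration of $\ps^3$ with isolated singularities is isomorphic to $\ps^3$. The proof combines Lefschetz theory with adjunction on the image of the limit linear system. As applications, we obtain the same rigidity for the quadric threefold, and we describe such degenerations of del Pezzo threefolds of degrees $3$, $4$ and $5$.
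\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent All varieties below are defined over $\C$.

The degenerations of the projective plane with Kawamata log terminal (klt) singularities are completely understood. By work of Manetti \cite{Man} and of Hacking and Prokhorov \cite{HP}, they are the weighted planes $\ps(a^2,b^2,c^2)$, where $(a,b,c)$ solves the Markov equation $a^2+b^2+c^2=3abc$, together with their partial smoothings. There are infinitely many of them. Each is $\Q$-factorial with isolated singularities, and its Milnor fibers are rational homology balls.

The klt degenerations of $\ps^3$, which occur as ambient spaces when one compactifies the moduli of surfaces in $\ps^3$, have not been classified. DeVleming \cite{DeV} showed that a degeneration with terminal singularities is $\ps^3$ itself. H\"oring and Peternell \cite{HoP} reduced the case of canonical singularities to a short list of candidates, and proved in every dimension that a klt degeneration of $\ps^n$ with semistable tangent sheaf is $\ps^n$. These hypotheses are restrictive: in dimension two, each of them excludes all of the singular Markov examples.

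It is therefore natural to ask whether $\ps^3$ has singular degenerations of the same kind as the plane does, that is, $\Q$-factorial ones with isolated klt singularities, with no bound on the discrepancies or the index. Our first theorem answers this question.

\medskip

\noindent\textbf{Theorem A.} \emph{Let $P$ be a $\Q$-factorial klt degeneration of $\ps^3$ with isolated singularities. Then $P\simeq\ps^3$.}

\medskip

None of the three hypotheses can be dropped. For a form $h(x_0,\ldots,x_3)$ of degree $e$, the equation $h(x)=ty$ in $\ps(1,1,1,1,e)$ defines a degeneration of $\ps^3$ to a cone over the surface $h=0$. If this surface is a smooth quadric or cubic, the cone has an isolated klt singularity but is not $\Q$-factorial. If it is a quadric of rank three, the cone is $\ps(1,1,2,4)$, which is klt and $\Q$-factorial but singular along a curve. If it is a very general quartic, the cone is $\Q$-factorial, with an isolated singularity that is log canonical but not klt.

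The argument extends to the other Fano threefolds of Picard number one and index at least two whose ample generator is very ample. These are the quadric and the del Pezzo threefolds of degrees $3$, $4$ and $5$. We write $L$ for the Weil divisor class on the degeneration that is the limit of the hyperplane class.

\medskip

\noindent\textbf{Theorem B.} \emph{Let $P$ be a $\Q$-factorial klt threefold with isolated singularities.
\begin{itemize}
\item[(i)] If $P$ is a degeneration of smooth quadrics, then $P$ is a smooth quadric.
\item[(ii)] If $P$ is a degeneration of smooth del Pezzo threefolds of degree $d\in\{3,4,5\}$, then either $L$ is Cartier and embeds $P$ as a projectively normal threefold of degree $d$ in $\ps^{d+1}$, or $d=3$ and
\[
P\simeq\{\,q(x)=0,\ \ x_0y=c(x)\,\}\subseteq\ps(1,1,1,1,1,2),
\]
where $q$ is a quadratic form of rank five and $c$ is a cubic form in $x_0,\ldots,x_4$. The second case does occur.
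\end{itemize}}

\medskip

For terminal threefolds, questions of this sort can be approached through the classification of the singularities and the orbifold Riemann--Roch formula. No such classification is available for klt threefolds, and we make no use of the local structure of the singular points. We first apply Lefschetz theory to a smooth ample surface in $P$ to show that $L$ generates the class group. We then study the rational map defined by $|L|$ on a smooth model of its image. Analyzing a system of Weil divisors through its moving part is a familiar technique, used for terminal Fano threefolds by Alexeev \cite{Ale}. The main step is the following statement, which holds in all dimensions.

\medskip

\noindent\textbf{Theorem C.} \emph{Let $P$ be a normal projective variety whose class group is generated by an ample $\Q$-Cartier Weil divisor $L$. Suppose that the smooth locus of $P$ carries no nonzero regular $1$-forms or $2$-forms, as is the case if $P$ is a klt Fano variety. If $h^0(P,L)\geq4$, then the image of the rational map defined by $|L|$ has dimension at least three.}

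\medskip

We do not classify the degenerations of $\ps^3$ that fail to be $\Q$-factorial, nor those that are singular along a curve. Theorem A does, however, give a topological restriction on the former, again in contrast with the plane:

\medskip

\noindent\textbf{Corollary.} \emph{In every singular klt degeneration of $\ps^3$ with isolated singularities, some Milnor fiber has nonzero third Betti number.}

\medskip

The paper is arranged as follows. In \S\ref{prelim} we compute the Hilbert function and class group of a degeneration. Theorem C is proved in \S\ref{image}. We deduce Theorem A and the Corollary in \S\ref{rigid}, and Theorem B in \S\ref{other}.

\medskip

\noindent\textbf{Conventions and notations:}

For a normal variety $P$, we write $P_{\sm}$ for the smooth locus and $\Cl(P)$ for the group of Weil divisors modulo linear equivalence. We say that $P$ is \emph{$\Q$-factorial} if every Weil divisor on $P$ has a nonzero Cartier multiple. This is weaker than asking that the analytic germs be $\Q$-factorial.

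For a Weil divisor $D$, we abbreviate $H^j(P,\cO_P(D))$ to $H^j(P,D)$. The Hilbert series of a graded ring $R$ is denoted by $H_R(t)$, and inequalities between power series are meant coefficient by coefficient.

\section{Preliminaries on klt degenerations}\label{prelim}

\begin{defn}
Let $T$ be a smooth affine curve with a point $0$, and let $\cP\to T$ be a flat projective morphism whose fibers $\cP_t$ are smooth for $t\neq0$. If the scheme-theoretic fiber $P=\cP_0$ is a normal variety with klt singularities, we call it a \emph{klt degeneration} of the varieties $\cP_t$.
\end{defn}

In this section, the $\cP_t$ for $t\ne0$ are Fano threefolds with $\Pic(\cP_t)=\Z H$ and $-K_{\cP_t}=iH$, where $i\geq1$. We freely shrink $T$ around $0$. The total space $\cP$ is normal, and it is smooth along $P_{\sm}$.

By Tsen's theorem the Brauer group of $\C(T)$ vanishes, so $H$ is represented by a divisor on the generic fiber. Let $\cL$ be its closure in $\cP$. Since all fibers are integral, $\Cl(\cP)$ is generated by $\cL$ and by divisors pulled back from $T$. In particular, a relatively ample Cartier divisor is a positive multiple of $\cL$ modulo such pullbacks. Thus $\cL$ is $\Q$-Cartier and relatively ample, and we may assume that $K_{\cP}\sim-i\cL$.

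Let $L\in\Cl(P)=\Pic(P_{\sm})$ be the restriction of $\cL$. It is ample and $-K_P\sim iL$. We set
\[
A:=\bigoplus_{k\geq0}H^0(P,kL),
\]
so that $P=\Proj A$.

\begin{lem}\label{hilb}
For all $k\geq0$ we have $H^j(P,kL)=0$ for $j>0$, and $\dim A_k=h^0(\cP_t,kH)$.
\end{lem}

\begin{proof}
By inversion of adjunction \cite[Thm.\ 5.50]{KM}, $\cP$ is klt. On a klt variety the sheaf of a $\Q$-Cartier Weil divisor is Cohen--Macaulay \cite[Cor.\ 5.25]{KM}. Hence $\cO_{\cP}(k\cL)$, which is flat over $T$, restricts to a Cohen--Macaulay sheaf on $P$. This restriction agrees with $\cO_P(kL)$ on $P_{\sm}$, and therefore on all of $P$. It follows that $\chi(P,kL)=\chi(\cP_t,kH)$. As $kL-K_P$ and $kH-K_{\cP_t}$ are ample, the higher cohomology on both sides vanishes by the Kawamata--Viehweg theorem \cite[Thm.\ 1-2-5]{KMM}.
\end{proof}

\begin{prop}\label{class}
Suppose that $P$ has isolated singularities.
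\begin{enumerate}
\item[(a)] The first Chern class map $\Cl(P)\to H^2(P_{\sm},\Z)$ is injective, and $\Cl(P)/\Z L$ is torsion-free.
\item[(b)] If $P$ is $\Q$-factorial, then $\Cl(P)=\Z L$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $m$ such that $m\cL$ is Cartier and relatively very ample, and let $S\in|mL|$ be general. Then $S$ is a smooth surface contained in $P_{\sm}$. By a theorem of Ravindra and Srinivas \cite[Thm.\ 1]{RS}, the class group of a normal projective threefold injects into that of a general member of an ample base point free linear system. Thus $\Cl(P)\to\Pic(S)$ is injective.

Since $H^1(P,mL)=0$, the surface $S$ extends to a divisor $\mathcal S\in|m\cL|$. After shrinking $T$, the morphism $\mathcal S\to T$ is smooth and $\cL$ is Cartier along $\mathcal S$. By Ehresmann's theorem there is a diffeomorphism from $S$ to a nearby fiber $\mathcal S_t$ that identifies the classes of $L$ and $H$.

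Now $\mathcal S_t$ is a smooth ample divisor in $\cP_t$, which is simply connected and has $H^2(\cP_t,\Z)=\Z H$. By the integral Lefschetz hyperplane theorem, $\mathcal S_t$ is simply connected and $H^2(\mathcal S_t,\Z)/\Z H$ is torsion-free. The same statements then hold for $S$ and $L$. In particular $\Pic(S)$ injects into $H^2(S,\Z)$. The composition
\[
\Cl(P)\longrightarrow H^2(P_{\sm},\Z)\longrightarrow H^2(S,\Z)
\]
is therefore injective, and it embeds $\Cl(P)/\Z L$ in a torsion-free group. This proves (a).

Let $\hat\cP$ be the base change of $\cP$ to the completed local ring of $T$ at $0$. By Lemma \ref{hilb} we have $H^2(P,\cO_P)=0$. Hence every line bundle on $P$ extends to the formal neighborhood of $P$, and then to $\hat\cP$ by Grothendieck's existence theorem. The scheme $\hat\cP$ is normal and its special fiber is a principal prime divisor, so its class group equals that of its generic fiber and is generated by $\cL$. It follows that $\Pic(P)\subseteq\Z L$. If $P$ is $\Q$-factorial, then $\Cl(P)/\Z L$ is a torsion group, and it vanishes by (a).
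\end{proof}

We will also need the following result.

\begin{thm}[Zhang; Greb--Kebekus--Kov\'acs--Peternell]\label{forms}
If $P$ is a projective klt variety with $-K_P$ ample, then $H^0(P_{\sm},\Omega^p)=0$ for all $p>0$.
\end{thm}

\begin{proof}
Such a variety is rationally connected \cite{Zha}, and a rationally connected projective klt variety has no nonzero reflexive forms of positive degree \cite[Thm.\ 5.1]{GKKP}.
\end{proof}

\section{The image of $|L|$}\label{image}

In this section $P$ and $L$ are as in Theorem C, and no degeneration is involved. We put $h^0(P,L)=N+1$, so that $N\geq3$.

\subsection{}\label{setup}

Every prime divisor on $P$ has positive degree with respect to $L$, and so is linearly equivalent to $kL$ for some $k\geq1$. Consequently \emph{every member of $|L|$ is a prime divisor}. In particular $|L|$ has no fixed component.

Let $Y\subseteq\ps^N$ be the closure of the image of the rational map defined by $|L|$. It is irreducible and lies in no hyperplane. Choose a projective resolution of singularities $E\to Y$, and let $M$ be the pullback of the hyperplane class. Then $M$ is base point free and big, and
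\begin{equation}\label{h0M}
h^0(E,M)\geq N+1\geq4.
\end{equation}
There is an open set $U\subseteq P_{\sm}$, whose complement in $P$ has codimension at least two, on which $|L|$ has no base points and the rational map to $E$ is a dominant morphism
\[
\psi:U\longrightarrow E.
\]
We have $\psi^*M=L|_U$, $\Pic(U)=\Z L$, and $H^0(U,kL)=H^0(P,kL)$ for all $k$.

\begin{defn}
A prime divisor on $E$ is \emph{attained} if it meets $\psi(U)$, and \emph{missed} otherwise.
\end{defn}

\begin{lem}\label{one}
The following hold:
\begin{enumerate}
\item[(a)] A member of $|M|$ has at most one attained component, and such a component has multiplicity one.
\item[(b)] If $F$ is an attained prime divisor, then $h^0(E,M-F)\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D=\sum n_iD_i\in|M|$. Then $\psi^*D=\sum n_i\psi^*D_i$ is the restriction to $U$ of a member of $|L|$, so it is a prime divisor. Since $\psi^*D_i$ is a nonzero effective divisor whenever $D_i$ is attained, (a) follows.

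For (b), choose $z\in\psi(U)\setminus F$. If $h^0(E,M-F)\geq2$, then some $D'\in|M-F|$ passes through $z$. The divisor $F+D'$ then has two distinct attained components, contrary to (a).
\end{proof}

It follows at once that $Y$ is not a curve: otherwise a point $F\in\psi(U)$ would be an attained divisor with $h^0(E,M-F)\geq3$. Nor is $Y$ a point, by (\ref{h0M}).

\subsection{}

For the rest of \S\ref{image} we suppose that $Y$ is a surface, and work toward a contradiction. Pullback by $\psi$ is injective on differential forms, and regular forms on $U$ extend to $P_{\sm}$. The hypothesis on $P$, together with Hodge symmetry and Serre duality on $E$, therefore gives
\begin{equation}\label{regular}
h^0(E,K_E)=h^1(E,K_E)=h^1(E,\cO_E)=0.
\end{equation}

The next lemma bounds the adjoint systems of $M$, even when poles are allowed along missed curves.

\begin{lem}\label{adjoint}
Let $D$ be an effective divisor on $E$, possibly zero, all of whose components are missed. Then for every $j\geq1$,
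\[
h^0(E,K_E+D+jM)\leq h^0(P,(j-1)L).
\]
\end{lem}

\begin{proof}
The natural map $\psi^*\omega_E\to\Omega^2_U$ is nonzero. Let $\mathcal N\subseteq\Omega^2_U$ be the saturation of its image. This is a reflexive sheaf of rank one on a smooth variety, so it is invertible, and $\mathcal N\simeq\cO_U(-aL)$ for some integer $a$. If $a\leq0$, then $\mathcal N$ has a nonzero section, which gives a nonzero $2$-form on $U$. Hence $a\geq1$.

As $\psi^*D=0$, pullback of sections gives injections
\[
H^0(E,K_E+D+jM)\hookrightarrow H^0\bigl(U,\psi^*\omega_E\otimes\cO_U(jL)\bigr)\hookrightarrow H^0(P,(j-a)L).
\]
The last space injects into $H^0(P,(j-1)L)$, because $(a-1)L$ is effective.
\end{proof}

\begin{lem}\label{genus}
We have $h^0(E,K_E+M)=1$. Moreover,
\[
(K_E+M)\cdot M=0,\qquad h^0(E,M)=M^2+1,\qquad M^2\geq3.
\]
\end{lem}

\begin{proof}
Choose $z\in\psi(U)$. Vanishing to order two at $z$ imposes at most three linear conditions, so by (\ref{h0M}) some member of $|M|$ has multiplicity at least two at $z$. All of its components through $z$ are attained. By Lemma \ref{one}(a) there is just one such component $C$, and it has multiplicity one. Hence the integral curve $C$ is singular at $z$, so that $h^0(C,\omega_C)=p_a(C)\geq1$. The sequence
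\begin{equation}\label{adjseq}
0\longrightarrow\cO_E(K_E)\longrightarrow\cO_E(K_E+C)\longrightarrow\omega_C\longrightarrow0
\end{equation}
and (\ref{regular}) show that $K_E+C$ is effective. Thus $K_E+M$ is effective. Lemma \ref{adjoint} with $j=1$ and $D=0$ now gives $h^0(E,K_E+M)=1$.

By Bertini's theorem, a general $C_0\in|M|$ is smooth and connected. Applying (\ref{adjseq}) and (\ref{regular}) to $C_0$, we find that its genus is $h^0(E,K_E+M)=1$. Hence $(K_E+M)\cdot M=0$. Finally, since $h^1(E,\cO_E)=0$,
\[
h^0(E,M)=1+h^0(C_0,M|_{C_0})=1+M^2,
\]
and $M^2\geq3$ by (\ref{h0M}).
\end{proof}

\begin{lem}\label{allattained}
Every integral curve $C\subseteq E$ with $M\cdot C>0$ is attained.
\end{lem}

\begin{proof}
By Riemann--Roch on $C$,
\[
h^0\bigl(C,\omega_C(2M)\bigr)\geq p_a(C)-1+2M\cdot C\geq1.
\]
Since $M$ is nef and big, $H^1(E,K_E+2M)=0$. Twisting (\ref{adjseq}) by $2M$, and using that $K_E+M$ is effective, we obtain
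\[
h^0(E,K_E+C+2M)>h^0(E,K_E+2M)\geq h^0(E,M)\geq h^0(P,L).
\]
If $C$ were missed, this would contradict Lemma \ref{adjoint} with $j=2$ and $D=C$.
\end{proof}

\begin{lem}\label{smallcurve}
There is a smooth rational curve $C\subseteq E$ with $0<M\cdot C<M^2$.
\end{lem}

\begin{proof}
Let $\Delta$ be the member of $|K_E+M|$. As $M$ is nef and $\Delta\cdot M=0$, every component of $\Delta$ is orthogonal to $M$. Suppose that $\Delta\neq0$. Then $\Delta^2<0$ by the Hodge index theorem, so some component $\Gamma$ of $\Delta$ satisfies
\[
K_E\cdot\Gamma=\Delta\cdot\Gamma<0,\qquad \Gamma^2<0.
\]
Thus $\Gamma$ is a $(-1)$-curve. Contract it. Since $M\cdot\Gamma=0$, the divisor $M$ descends to a nef and big divisor on the contracted surface, and the pushforward of $\Delta$ is again a member of $|K+M|$ orthogonal to $M$.

After finitely many steps we obtain a birational morphism $E\to E_0$ onto a smooth surface, such that $M$ is the pullback of $-K_{E_0}$. By Castelnuovo's criterion $E_0$ is rational. If $E_0\simeq\ps^2$, let $C$ be the preimage of a general line; then $M\cdot C=3$ and $M^2=9$. Otherwise $E_0$ admits a birational morphism to a Hirzebruch surface. Let $C$ be the preimage of a general fiber of the ruling; then $M\cdot C=2$, while $M^2\geq3$ by Lemma \ref{genus}.
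\end{proof}

\begin{proof}[Proof of Theorem C]
By \S\ref{setup} it remains to exclude the case that $Y$ is a surface. Take $C$ as in Lemma \ref{smallcurve}. Then
\[
h^0(C,M|_C)=M\cdot C+1\leq M^2<h^0(E,M),
\]
so there is an effective divisor $D'$ with $C+D'\in|M|$. Since $M\cdot D'=M^2-M\cdot C>0$, some component $C'$ of $D'$ has $M\cdot C'>0$. By Lemma \ref{allattained}, both $C$ and $C'$ are attained. Whether or not they coincide, this contradicts Lemma \ref{one}(a).
\end{proof}

\section{Rigidity of $\ps^3$}\label{rigid}

\subsection{}

Let $P$ be a degeneration as in \S\ref{prelim} that is $\Q$-factorial and has isolated singularities. Let $R\subseteq A$ be the subring generated by $A_1$. It is the homogeneous coordinate ring of the image $Y$ of $|L|$. By Proposition \ref{class}(b) and Theorem \ref{forms}, we may apply Theorem C whenever $h^0(\cP_t,H)\geq4$, and we then have
\begin{equation}\label{dimY}
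\dim Y=3.
\end{equation}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{hilb}, $H_A(t)=(1-t)^{-4}$. Thus $Y\subseteq\ps^3$, and $Y=\ps^3$ by (\ref{dimY}). Hence $R$ is a polynomial ring in four variables. It has the same Hilbert series as $A$, so $R=A$ and $P=\Proj A\simeq\ps^3$.
\end{proof}

\begin{remark}
The assumptions that $P$ is $\Q$-factorial and has isolated singularities enter only through Proposition \ref{class}. The proof therefore shows that $\Cl(P)\neq\Z L$ for every singular klt degeneration $P$ of $\ps^3$.
\end{remark}

\subsection{}

We now translate Theorem A into a statement about vanishing cycles.

\begin{proof}[Proof of the Corollary]
By Theorem A, $P$ is not $\Q$-factorial. Since $L$ is $\Q$-Cartier, $\Cl(P)$ has rank at least two. Proposition \ref{class}(a) then gives $b_2(P_{\sm})\geq2$.

For small $t\neq0$, let $N_1,\ldots,N_s\subseteq\cP_t\simeq\ps^3$ be the closed Milnor fibers of the singular points, and let $W$ be the complement of their interiors. Then $W$ is diffeomorphic to the complement in $P$ of small conical neighborhoods of the singular points, and so is homotopy equivalent to $P_{\sm}$. By excision and Lefschetz duality, the cohomology sequence of the pair $(\ps^3,W)$ reads
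\[
H^2(\ps^3,\Q)\longrightarrow H^2(W,\Q)\longrightarrow\bigoplus_jH^3(N_j,\partial N_j;\Q)\simeq\bigoplus_jH_3(N_j,\Q).
\]
The first map cannot be surjective, so $H_3(N_j,\Q)\neq0$ for some $j$.
\end{proof}

\section{Applications to quadrics and del Pezzo threefolds}\label{other}

In this section $P$ is as in Theorem B. Thus $Y\subseteq\ps^N$ is a threefold by (\ref{dimY}), with $N=4$ in case (i) and $N=d+1$ in case (ii).

\subsection{}

Recall that $\deg Y\geq N-2$, and that $Y$ is said to be of minimal degree when equality holds.

\begin{lem}\label{minimal}
If $Y$ is of minimal degree, then $N=4$ and $Y$ is a smooth quadric.
\end{lem}

\begin{proof}
By the theorem of del Pezzo and Bertini \cite{EH}, $Y$ is a smooth quadric, a possibly singular rational normal scroll, or the cone in $\ps^6$ over the Veronese surface. Here the quadrics of rank three and four are counted as scrolls.

A scroll is covered by planes, and the Veronese cone is covered by cones over conics, each of which spans a $\ps^3$. In both cases a general surface of the covering family lies in at least a pencil of hyperplanes. Its strict transform $F\subseteq E$ is attained, because $\psi(U)$ contains a dense open set, and $h^0(E,M-F)\geq2$. This contradicts Lemma \ref{one}(b).
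\end{proof}

\begin{proof}[Proof of Theorem B(i)]
Here $H_A(t)=(1-t^2)/(1-t)^5$, and $Y\subseteq\ps^4$ is a hypersurface of degree at least two. Thus $H_R\geq H_A$, so $R=A$ and $P\simeq Y$ is a quadric. It is smooth by Lemma \ref{minimal}.
\end{proof}

\subsection{}

We turn to del Pezzo threefolds of degree $d\in\{3,4,5\}$. By Lemma \ref{hilb},
\begin{equation}\label{HdP}
H_A(t)=\frac{1+(d-2)t+t^2}{(1-t)^4}.
\end{equation}

\begin{lem}\label{large}
If $\deg Y\geq d$, then $R=A$.
\end{lem}

\begin{proof}
This is Castelnuovo's argument; see \cite[Ch.\ III, \S\S1--2]{ACGH}. A general linear section of $Y$ of codimension three is a set $\Gamma$ of at least $d$ points in linearly general position in $\ps^{d-2}$. Such a set imposes at least $\min\{d,k(d-2)+1\}$ conditions on forms of degree $k$. Since $d\geq3$, the Hilbert function of $\Gamma$ is therefore at least $1,d-1,d,d,\ldots$.

The Hilbert series of an irreducible variety is at least that of a general hyperplane section divided by $1-t$. Applying this three times gives
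\[
H_R(t)\geq\frac{1+(d-1)t+dt^2+dt^3+\cdots}{(1-t)^3}=H_A(t).
\]
As $R\subseteq A$, the two rings are equal.
\end{proof}

\begin{prop}\label{small}
If $\deg Y<d$, then $d=3$ and
\[
A\simeq\C[x_0,\ldots,x_4,y]/(q,\ x_0y-c),
\]
where $\deg x_j=1$ and $\deg y=2$, the form $q(x)$ is quadratic of rank five, and $c(x)$ is cubic.
\end{prop}

\begin{proof}
The threefold $Y$ is of minimal degree. By Lemma \ref{minimal} we have $d=3$ and $R=\C[x_0,\ldots,x_4]/(q)$, with $q$ of rank five. From (\ref{HdP}),
\[
\dim R_2=14,\quad\dim A_2=15,\qquad\dim R_3=30,\quad\dim A_3=34.
\]
Choose $y\in A_2\setminus R_2$. The five elements $x_jy$ are linearly dependent modulo $R_3$. After a linear change of coordinates, we may thus write $x_0y=c$ with $c\in R_3$. Since $A$ is a domain and $y\notin R$, we have $c\notin x_0R$.

The restriction of $q$ to a hyperplane has rank at least three, so $R/x_0R$ is a domain. Let $B=R[w]/(x_0w-c)$, where $w$ is a variable of degree two. We claim that $x_0$ is not a zero divisor in $B$. Suppose that $x_0f=(x_0w-c)g$ in $R[w]$. Reducing modulo $x_0$ shows that $x_0$ divides $g$, and then $x_0w-c$ divides $f$, as claimed. It follows that $B$ embeds in $B[1/x_0]=R[1/x_0]$, with image $R[y]$. Hence
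\[
H_{R[y]}(t)=\frac{1-t^2}{(1-t)^5}\cdot\frac{1-t^3}{1-t^2}=\frac{1-t^3}{(1-t)^5}=H_A(t),
\]
and $A=R[y]\simeq B$.
\end{proof}

It remains to realize this case. We use the device, due to Mori \cite{Mor}, of turning a form into a new weighted variable.

\begin{prop}\label{example}
Let $q$ and $c$ be general. Then
\[
P=\{q(x)=0,\ x_0y=c(x)\}\subseteq\ps(1,1,1,1,1,2)
\]
is a $\Q$-factorial klt degeneration of smooth cubic threefolds. It has a single singular point, at which $L$ is not Cartier.
\end{prop}

\begin{proof}
The equations $q(x)=ty$ and $x_0y=c(x)$ define a flat family of weighted complete intersections over the $t$-line. Its fiber at $0$ is $P$. Its fiber at $t\neq0$ is the cubic $x_0q=tc$, which is smooth for all but finitely many $t$.

By the Jacobian criterion, a singular point of $P$ with $x\neq0$ would lie over a singular point of the curve $\{x_0=q=c=0\}\subseteq\ps^4$, and this curve is smooth. Consider the remaining point $x=0$, in the orbifold chart $y=1$. The equation $x_0=c(x)$ expresses $x_0$ as a power series of order three in $x_1,\ldots,x_4$. The equation $q=0$ then defines an ordinary double point. Thus the germ of $P$ is the quotient of an ordinary double point by $x\mapsto-x$. This action is free away from the origin, so the quotient is klt. The involution acts by $-1$ on the fiber of $\cO(1)$ at the origin, so $L$ is not Cartier there.

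Finally, let $B$ be the coordinate ring of $P$, which is a domain as in the previous proof. The quotient $B/x_0B$ is a polynomial ring in $y$ over the homogeneous coordinate ring of a smooth complete intersection curve, so $x_0$ is prime in $B$. The ring $B[1/x_0]$ is a localization of $\C[x_0,\ldots,x_4]/(q)$, which is factorial because $q$ has rank five. By Nagata's criterion $B$ is factorial. Hence $\Cl(P)$ is generated by the $\Q$-Cartier class $L$.
\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
If $\deg Y\geq d$, then $A$ is generated in degree one by Lemma \ref{large}. Thus $L$ is Cartier and embeds $P$ as a projectively normal threefold in $\ps^{d+1}$, of degree $d$ by (\ref{HdP}). If $\deg Y<d$, then Proposition \ref{small} gives the stated equations. Proposition \ref{example} shows that this case occurs.
\end{proof}

\end{document}
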